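\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\keywords{Measure theory, double counting, graph colourings}
\subjclass[2020]{28A25 (primary), 05C15, 05C35 (secondary)}

\title[A short proof for small differences]
{A short proof of the Antoniuk--Reiher inequality for small differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antoniuk and Reiher proved that if a set $A$ has density $\xi$ in a circle of
length $L\ge 1$, then the pairs $(x,y)\in A^2$ with $x\le y\le x+1$ have measure
at least $(\xi+\sqrt{2\xi^2-2\xi+1}-1)L$. We derive this sharp bound from one
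double counting inequality, applied at a well-chosen value of a parameter.
The same idea determines, up to an error independent of $n$, the least number of
monochromatic pairs with difference at most $m$ in a $(k+1)$-colouring
of $\{1,\dots,n\}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Colouring}
Suppose that the integers $1,\dots,n$ are coloured with $k+1$ colours. How few
monochromatic pairs with difference at most $m$ can there be? Antoniuk, Dudek,
and Ruci\'nski met this problem while studying powers of Hamiltonian cycles in
dense graphs to which random edges have been added. They dealt with two colours
in~\cite{ADR1} and took up the general case in~\cite{ADR2}. Antoniuk and
Reiher~\cite{AR} solved a continuous version, in which $m$ is scaled to $1$ and
pairs are measured rather than counted. The purpose of this note is to give a
short proof of their main theorem.

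Throughout, $S=\RR/L\ZZ$ is a circle of length $L\ge 1$, intervals in $S$ are
arcs traversed in the positive direction, and $\lambda$ stands for Lebesgue
measure on $S$ or on $S^2$. For measurable $A\subseteq S$ put
\[
	\Phi(A)=\lambda\bigl(\{(x,y)\in A^2\colon y\in[x,x+1]\}\bigr)\,.
\]
The continuous colouring problem has the following answer.

\begin{theorem}[Antoniuk and Reiher]\label{thm:colour}
For every integer $k\ge 0$, every partition of $S$ into measurable sets
$A_1,\dots,A_{k+1}$ satisfies
\[
	\Phi(A_1)+\dots+\Phi(A_{k+1})\ge(\sqrt{k^2+1}-k)L\,.
\]
\end{theorem}

The bound is attained by arcs of length $1/\sqrt{k^2+1}$ that take the colours
in turn, provided that this pattern closes up around the circle.

\subsection{Density}
The main result of~\cite{AR} is stronger, in that it concerns a single colour
class of arbitrary size.

\begin{theorem}[Antoniuk and Reiher]\label{thm:main}
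Every measurable set $A\subseteq S$ with $\lambda(A)=\xi L$ satisfies
\[
	\Phi(A)\ge(\xi+\sqrt{2\xi^2-2\xi+1}-1)L\,.
\]
\end{theorem}

In terms of $a=\lambda(A)$ and $b=L-a$ this reads
\begin{equation}\label{eq:ab}
	\Phi(A)\ge\sqrt{a^2+b^2}-b\,.
\end{equation}
If $\sqrt{a^2+b^2}$ is an integer, then that many equal and evenly spaced arcs
give equality. The corresponding bounds for an interval of length $L$ follow by
gluing its ends together, since the pairs created in this way have measure $1/2$.

The proof in~\cite{AR} is variational. It reduces the problem to finite unions of
arcs, finds a worst counterexample by compactness, perturbs both the arcs and the
length of the circle, and refutes the resulting conditions by an integral
estimate with three cases. The proof below treats an arbitrary measurable set
directly. We view the close pairs between $A$ and its complement as the edges of
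a bipartite graph, and observe that no vertex has many neighbours of large
degree. The theorem follows by integrating this observation. From~\cite{AR} we
keep the idea of measuring $A$ and its complement in sliding unit windows, and
the extremal example guides our choice of constants, but none of the results
proved there is used.

For completeness, we first recall how Antoniuk and Reiher pass from density to
colourings.

\begin{proof}[Proof of Theorem~\ref{thm:colour} assuming Theorem~\ref{thm:main}]
The vectors $(\lambda(A_i),L-\lambda(A_i))$ add up to $(L,kL)$, so the sum of
their Euclidean lengths is at least $\sqrt{k^2+1}\,L$. Now add the
inequalities~\eqref{eq:ab} for $A_1,\dots,A_{k+1}$.
\end{proof}

\subsection*{Organisation}
Section~\ref{sec:prelim} contains the double counting, and
Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}.
In Section~\ref{sec:conc}, which is not needed for that proof, we apply the
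method to the discrete problem.

\section{Preliminaries}\label{sec:prelim}

Fix a measurable set $A\subseteq S$, and write $B=S\smallsetminus A$,
$a=\lambda(A)$, and $b=\lambda(B)$. Let $C$ be the measure of the set of pairs
$(x,y)\in A\times B$ with $y\in[x,x+1]$. The \emph{degrees} of $x\in A$ and
$y\in B$ are
\[
	g(x)=\lambda(B\cap[x,x+1])
	\quad\text{and}\quad
	h(y)=\lambda(A\cap[y-1,y])\,.
\]
By Fubini's theorem,
\begin{equation}\label{eq:C}
	C=\int_A g(x)\dd x=\int_B h(y)\dd y
	\quad\text{and}\quad
	\Phi(A)=a-C\,.
\end{equation}
We sort the points by degree, setting
\[
	A_t=\{x\in A\colon g(x)\ge t\}
	\quad\text{and}\quad
	B_t=\{y\in B\colon h(y)\ge t\}\,.
\]
For $r,s\in[0,1]$ we also need the truncated versions of the integrals
in~\eqref{eq:C}, namely
\begin{align*}
	G(r)&=\int_A\min\{g(x),r\}\dd x=\int_0^r\lambda(A_t)\dd t\,,\\
	H(s)&=\int_B\min\{h(y),s\}\dd y=\int_0^s\lambda(B_t)\dd t\,.
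\end{align*}

\begin{lemma}\label{lem:count}
If $r,s\ge 0$ and $r+s=1$, then
\[
	\max\{r\lambda(A_r),\,s\lambda(B_s)\}\le G(r)+H(s)-C\,.
\]
\end{lemma}

\begin{proof}
Consider any $x\in A$. If $y\in B_s\cap[x,x+1]$, then $[x,y]\subseteq[y-1,y]$
and hence
\[
	\lambda(B_s\cap[x,y])\le\lambda(B\cap[y-1,y])=1-h(y)\le r\,.
\]
Letting $y$ approach the supremum of $B_s$ in the arc $[x,x+1]$ we get
$\lambda(B_s\cap[x,x+1])\le r$, which is also true if there is no such $y$.
Since $B_s\subseteq B$, this shows
\[
	\lambda(B_s\cap[x,x+1])\le\min\{g(x),r\}\,.
\]
Integrating over $x\in A$ and using Fubini's theorem, we obtain
$\int_{B_s}h(y)\dd y\le G(r)$. Thus
\[
	C-H(s)=\int_{B_s}(h(y)-s)\dd y\le G(r)-s\lambda(B_s)\,,
\]
which is the required bound on $s\lambda(B_s)$. The bound on $r\lambda(A_r)$
follows by reversing the orientation of $S$ and exchanging $A$ with $B$.
\end{proof}

\section{The proof}\label{sec:proof}

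It remains to choose the value of $r$ at which the upper bound of
Lemma~\ref{lem:count} is largest relative to $r(1-r)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:ab} and~\eqref{eq:C}, we have to show
\begin{equation}\label{eq:goal}
	C\le a+b-\sqrt{a^2+b^2}\,.
\end{equation}
Both sides vanish if $ab=0$. Otherwise the numbers
\[
	p=\frac{a}{\sqrt{a^2+b^2}}
	\quad\text{and}\quad
	q=\frac{b}{\sqrt{a^2+b^2}}
\]
satisfy $p^2+q^2=1$ and $0<1-p<q<1$. Let $\nu$ be the maximum of the continuous
function
\[
	t\longmapsto\frac{G(t)+H(1-t)-C}{t(1-t)}
\]
on $[1-p,q]$. Suppose that it is attained at $r$, and put $s=1-r\in[1-q,p]$.
Lemma~\ref{lem:count} yields
\begin{equation}\label{eq:levels}
\begin{aligned}
	\lambda(A_t)&\le\nu(1-t) &&\text{for } t\in[1-p,q]\,,\\
	\lambda(B_t)&\le\nu(1-t) &&\text{for } t\in[1-q,p]\,.
\end{aligned}
\end{equation}
For smaller $t$ we use the trivial bounds $\lambda(A_t)\le a$ and
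$\lambda(B_t)\le b$. Integration gives
\begin{align*}
	G(r)&\le(1-p)a+\int_{1-p}^r\nu(1-t)\dd t=(1-p)a+\frac\nu2(p^2-s^2)\,,\\
	H(s)&\le(1-q)b+\int_{1-q}^s\nu(1-t)\dd t=(1-q)b+\frac\nu2(q^2-r^2)\,.
\end{align*}
By our choice of $r$, it follows that
\[
	C=G(r)+H(s)-\nu rs
	\le(1-p)a+(1-q)b+\frac\nu2\bigl(p^2+q^2-(r+s)^2\bigr)\,.
\]
The last bracket is zero and $pa+qb=\sqrt{a^2+b^2}$, so~\eqref{eq:goal} is proved.
\end{proof}

The constants have a simple meaning. In the extremal example, $p$ and $q$ are
the lengths of the arcs of $A$ and of $B$, respectively, $\nu$ is the number of
arcs of $A$, and~\eqref{eq:levels} holds with equality.

\section{A concluding remark}\label{sec:conc}

The argument also works for integers. As in~\cite{AR}, let $f(k,m,n)$ be the least
number of monochromatic pairs $x<y\le x+m$ in a colouring of $[n]=\{1,\dots,n\}$
with $k+1$ colours. It is shown there that $\lim_{n\to\infty}f(k,m,n)/n$ exists
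and equals $(\sqrt{k^2+1}-k+o(1))m$ as $m\to\infty$. To state the exact value, we
write $t_+=\max\{t,0\}$ and
\[
	\varphi(t)=(1-t)_++(t-k)_+\,.
\]

\begin{theorem}\label{thm:discrete}
Let $k\ge 0$ and $n>m\ge 1$ be integers, and set
$\gamma=\min_{z\ge 0}\sum_{i=1}^m\varphi(iz)$. Then
\[
	\gamma n-\binom{m+1}2\le f(k,m,n)\le\gamma n\,.
\]
\end{theorem}

For $k=1$ this is, up to the error term, the result of~\cite{ADR1} mentioned in
the introduction. If $\ell$ is a positive integer with $\ell\le m$ and
$k\ell\le m$, then the choice $z=1/\ell$ corresponds to blocks of length $\ell$
and gives the value
$\frac1\ell\bigl(\binom\ell2+\binom{m-k\ell+1}2\bigr)$. The bounds on thresholds
in~\cite{ADR2} are expressed through the minima of this function over integer
and over real $\ell$. Blocks of equal length are not always optimal: for $k=2$
and $m=3$ they give at best $1/2$, whereas $z=2/3$ gives $1/3$.

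\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
For the upper bound, take an optimal $z$, choose $\theta\in[0,1)$ uniformly at
random, and colour $x$ with $\lfloor xz+\theta\rfloor$ modulo $k+1$. For fixed
$x$ and $i\in[m]$, the random variable
$X=\lfloor(x+i)z+\theta\rfloor-\lfloor xz+\theta\rfloor$ has mean $iz$ and takes
its values in $\{\lfloor iz\rfloor,\lfloor iz\rfloor+1\}$. As $\varphi$ is affine
between consecutive integers, $\varphi(X)$ has mean $\varphi(iz)$. If $x$ and
$x+i$ get the same colour, then $X=0$ or $X\ge k+1$, so that $\varphi(X)\ge 1$.
Hence the expected number of monochromatic pairs is at most $\gamma n$.

For the lower bound, identify $[n]$ with $\ZZ/n\ZZ$. Given a subset $A$ with
complement $B$, put $a=|A|$ and $b=|B|$, and let $\Psi(A)$ count the pairs
$(x,i)\in A\times[m]$ with $x+i\in A$. We claim that there is some $\nu\ge 0$ with
\begin{equation}\label{eq:discrete}
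	\Psi(A)\ge\sum_{i=1}^m\bigl((a-i\nu)_++(i\nu-b)_+\bigr)\,.
\end{equation}

Define the degrees by $g(x)=|B\cap(x+[m])|$ and $h(y)=|A\cap(y-[m])|$, and define
$A_t$, $B_t$, $G$, $H$, and $C$ as in Section~\ref{sec:prelim}, with sums in place
of the integrals over $A$ and $B$. Thus $\Psi(A)=ma-C$, and for $r,s\in[m]$ we
have $G(r)=\sum_{t=1}^r|A_t|$ and $H(s)=\sum_{t=1}^s|B_t|$. If $r+s=m+1$ and
$y\in B_s$, then at most $r$ of the points $y-m,\dots,y$ belong to $B$. The proof
of Lemma~\ref{lem:count} therefore gives
\[
	\max\{r|A_r|,\,s|B_s|\}\le G(r)+H(s)-C\,.
\]
Among all $r,s\in[m]$ with $r+s=m+1$, choose those for which
$\nu=(G(r)+H(s)-C)/(rs)$ is largest. Then $\nu\ge 0$, and
$|A_t|\le\min\{a,(m+1-t)\nu\}$ for every $t\in[m]$. Moreover, $H(s)\le C$ implies
$rs\nu\le G(r)\le ra$, whence $s\nu\le a$. Consequently,
\[
	G(r)\le\sum_{i=s}^m\min\{a,i\nu\}=\sum_{i=1}^m\min\{a,i\nu\}-\binom s2\nu\,,
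\]
and, symmetrically, $H(s)\le\sum_{i=1}^m\min\{b,i\nu\}-\binom r2\nu$. Because
$\binom r2+\binom s2+rs=\sum_{i=1}^m i$, we arrive at
\[
	C=G(r)+H(s)-rs\nu\le\sum_{i=1}^m\bigl(\min\{a,i\nu\}+\min\{b,i\nu\}-i\nu\bigr)\,,
\]
which is equivalent to~\eqref{eq:discrete}.

Now add~\eqref{eq:discrete} over the $k+1$ classes of a colouring. The values of
$a$ sum to $n$, those of $b$ to $kn$, and those of $\nu$ to $zn$ for some
$z\ge 0$. Since $t\longmapsto t_+$ is subadditive, the values of $\Psi$ sum to at
least $n\sum_{i=1}^m\varphi(iz)\ge\gamma n$. Finally, only $\binom{m+1}2$ pairs
$(x,i)\in[n]\times[m]$ satisfy $x+i>n$, and discarding them leaves the desired
bound.
\end{proof}

\end{document}
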